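\documentclass{article}
\usepackage[hmargin = 3.5 cm,vmargin = 3.5 cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\bC}{{\bf C}}
\newcommand{\bR}{{\bf R}}
\newcommand{\oz}{\overline{z}}
\newcommand{\oB}{\overline{B}}
\newcommand{\oE}{\overline{E}}
\newcommand{\oL}{\overline{L}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\begin{document}

\title{The Plateau problem for Fefferman's measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A strongly pseudoconvex hypersurface in $\bC^{n}$ carries a natural measure, introduced by Fefferman \cite{kn:F}, which is a complex counterpart of Blaschke's affine area. In the affine theory a paraboloid has larger area than any of its compactly supported convex perturbations (see Calabi \cite{kn:C}). The complex counterpart of the paraboloid is the Heisenberg hypersurface $v=|z|^{2}$, where $z\in\bC^{n-1}$ and $w=u+iv$ are co-ordinates on $\bC^{n}$. Working in $\bC^{2}$, Barrett and Hammond \cite[Section 3]{kn:BH} posed the problem of whether it maximises Fefferman's measure among graphs $v=|z|^{2}+f(z,u)$ with $f$ of compact support, and of what happens for more general perturbations.

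In this paper we solve that problem, for all $n\geq 2$. The Heisenberg hypersurface is not a maximiser, and the extent of the failure is determined by the slope $\partial f/\partial u$. Put
$$ \kappa=\frac{2n}{n+1}\ ,\qquad \Theta_{n}=\frac{\pi}{2\kappa}=\frac{(n+1)\pi}{4n}. $$
Our main result (Proposition 3) concerns perturbations supported in a bounded open set $U$, with $|\partial f/\partial u|\leq\tan\Theta$. If $\Theta<\Theta_{n}$, the supremum of the measure over $U$ is exactly
$$ \frac{1}{\cos\kappa\Theta} $$
times its value for the Heisenberg hypersurface. If $\Theta\geq\Theta_{n}$, the supremum is infinite. In $\bC^{2}$ the critical slope is $1+\sqrt{2}$.

Section 1 fixes notation. Section 2 contains the central calculation, which shows that the Heisenberg hypersurface does maximise a weighted version of the measure. This gives the upper bound. The lower bound is proved in Section 3, by placing many small holomorphic deformations on a given hypersurface. In Section 4 we show that the weighted measure is upper semicontinuous under uniform convergence. This is a complex analogue of Lutwak's theorem on affine area \cite{kn:L}, and it yields a version of the main formula for arbitrary graphs.

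The variational theory of Fefferman's measure was begun in \cite{kn:H} and \cite{kn:BH}. We use two ideas which appear in \cite{kn:BH} for $n=2$, and in the work of Donaldson and Lehmann \cite{kn:DL} for all $n$. One is to estimate the measure by writing it as a weighted geometric mean of two simpler ones, as those authors do for circle-invariant hypersurfaces. The other is that holomorphic deformations give the positive directions of the second variation, as they found for the sphere. The arXiv version of \cite{kn:BH} states that the Heisenberg hypersurface is a maximiser when $f_{z\oz}\leq 1/3$. This conflicts with our results, and we locate the discrepancy in Section 3.

\section{The volume form of a graph}

Throughout, $n\geq 2$ and $m=n-1$, so $1<\kappa<2$ and $\Theta_{n}<\pi/2$. Functions are smooth, and ``pseudoconvex'' is always meant in the strong sense. If $\rho$ is a defining function for a pseudoconvex hypersurface $M$, negative on the pseudoconvex side, we set
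$$ J(\rho)=-4\det\left(\begin{array}{cc}0&\rho_{\overline{b}}\\ \rho_{a}&\rho_{a\overline{b}}\end{array}\right). $$
Fefferman's measure is the positive density $\nu$ on $M$ defined by
$$ |\nu\wedge d\rho|=J(\rho)^{1/(n+1)}\,dV, $$
where $dV$ is Euclidean volume. (The factor $4$ is only a normalisation.) It does not depend on $\rho$, and for a local biholomorphism $\Gamma$ we have
\begin{equation} \Gamma^{*}\nu_{\Gamma(M)}=|\det\Gamma'|^{\kappa}\,\nu_{M}. \label{eq:trans}\end{equation}
For these facts see \cite{kn:F}, \cite{kn:BH}. Where $\rho_{w}\neq 0$ the vectors $L_{j}=\partial_{z_{j}}-(\rho_{z_{j}}/\rho_{w})\partial_{w}$ span the complex tangent space, and row and column operations give
\begin{equation} J(\rho)=4|\rho_{w}|^{2}\det D\ ,\qquad D_{jl}=\partial\db\rho\,(L_{j},\oL_{l}). \label{eq:J}\end{equation}

We call a function $F(z,u)$ {\it pseudoconvex} if its graph $v=F$ is pseudoconvex as the boundary of $\{v>F\}$. We regard $\nu$ as a measure on the base $\bC^{m}\times\bR$. Its density is a smooth function of the first and second derivatives of $F$. The graph meets each line $z={\rm constant}$ in a curve, whose angle of inclination is
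$$ \theta=\arctan F_{u}. $$
For $0\leq k\leq\kappa$ and a bounded set $U$ in the base we define
$$ A_{k}(F;U)=\int_{U}\cos(k\theta)\ \nu. $$
So $A=A_{0}$ is Fefferman's functional, and $A_{\kappa}$ is the weighted version mentioned above.

For $|\alpha|<\pi/2$, the rotation $w\mapsto e^{i\alpha}w$ takes the Heisenberg hypersurface to the graph of
$$ H_{\alpha}(z,u)=u\tan\alpha+|z|^{2}\sec\alpha. $$
For this function $\theta=\alpha$ and $\nu=\sec\alpha\ d\lambda\,du$, where $d\lambda$ is Lebesgue measure on $\bC^{m}$. In particular $A(H_{0};U)$ is the Lebesgue measure $|U|$. We write
$$ Q_{R}=\{|z|\leq R,\ |u|\leq R^{2}\}\ ,\qquad Q=Q_{1}. $$

\medskip

On a small scale every pseudoconvex function resembles one of the $H_{\alpha}$. To make this precise consider maps of the form
\begin{equation} \Gamma(z,w)=(z_{0}+Sz,\ r^{2}w+P(z)), \label{eq:Gamma}\end{equation}
where $S\in GL(m,\bC)$, $r>0$ and $P$ is a holomorphic polynomial. Such a map covers the diffeomorphism $\gamma(z,u)=(z_{0}+Sz,\ r^{2}u+\re P(z))$ of the base. It pulls back the graph of $F$ to the graph of
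$$ F^{\Gamma}=r^{-2}(F\circ\gamma-\im P). $$
It preserves $\theta$ and, by (\ref{eq:trans}), multiplies $\nu$ by a constant.

\begin{lem}
Let $F$ be pseudoconvex on an open set $U$. For $p\in U$ and $r>0$ there is a map $\Gamma_{p,r}$ of the form (\ref{eq:Gamma}), with $\gamma_{p,r}(0)=p$, such that $F^{\Gamma_{p,r}}\rightarrow H_{\theta(p)}$ in $C^{2}$ on compact sets as $r\rightarrow 0$. The convergence is locally uniform in $p$.
\end{lem}

Let $p=(z_{0},u_{0})$, $\alpha=\theta(p)$ and $s=\tan\alpha$. For complex linear and quadratic forms $a(z)$ and $b(z)$, consider
$$ G(z,u)=F\big(z_{0}+z,\ u_{0}+u+\re(a+b)\big)-F(p)-\im(a+b). $$
The form $a$ contributes $-\im((1-is)a)$ to the terms of $G$ which are linear in $z$, so there is a unique choice $a=a_{p}$ which removes them. Then, in the same way, a unique choice of $b$ removes the pluriharmonic quadratic terms in $z$. This leaves
$$ G=su+h_{p}(z)+O(|z|^{3}+|z||u|+u^{2}), $$
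where $h_{p}$ is a Hermitian form, positive definite by pseudoconvexity. Choose $S_{p}$, depending smoothly on $p$, with $h_{p}(S_{p}z)=|z|^{2}\sec\alpha$. By Taylor's theorem the maps
$$ \Gamma_{p,r}(z,w)=\big(z_{0}+rS_{p}z,\ \ r^{2}w+u_{0}+iF(p)+(a+b)(rS_{p}z)\big) $$
have the required property.

\medskip

We call the compact sets $Q(p,r)=\gamma_{p,r}(Q)$ the {\it boxes} of $F$. They have the usual covering properties.

\begin{lem}
Let $V$ be an open set with compact closure in $U$, and let $r_{0}>0$.
\begin{itemize}
\item There is a countable disjoint family of boxes in $V$, with $r<r_{0}$, which covers $V$ up to a set of Lebesgue measure zero.
\item Suppose that a Radon measure $\sigma$ satisfies $\sigma(Q(p,r))\leq C_{0}r^{2n}$ for all $p\in V$ and $r<r_{0}$. Then $\sigma$ is absolutely continuous on $V$.
\end{itemize}
\end{lem}

In the proof, constants are uniform for $p\in\overline{V}$ and small $r$. The volume of $Q(p,r)$ is comparable to $r^{2n}$. Up to changing $r$ by a bounded factor, $Q(p,r)$ contains and is contained in the set
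$$ \{\,|z-z_{0}|\leq r,\ \ |u-u_{0}-\re a_{p}(z-z_{0})|\leq r^{2}\,\}. $$
If $Q(p,r)$ meets $Q(q,r)$ then $|p-q|=O(r)$, so $a_{p}-a_{q}=O(r)$, and hence $q\in Q(p,Cr)$.

Let $K$ be a compact subset of an open set $V'\subset V$. For small $r$, take a maximal disjoint family of boxes $Q(p_{i},r)$ with $p_{i}\in K$. These lie in $V'$, and the boxes $Q(p_{i},Cr)$ cover $K$. Thus finitely many disjoint boxes fill a fixed proportion of $V'$. Applying this repeatedly to the uncovered part of $V$ gives the first item. The same covering gives $\sigma(K)\leq C'|V'|$, and hence the second.

\section{The weighted inequality}

\begin{prop}
Let $|\alpha|<\Theta_{n}$ and let $F=H_{\alpha}+f$ be pseudoconvex, where $f$ has compact support in a bounded open set $U$. Suppose that $|\theta|\leq\Theta_{n}$ everywhere. Then
$$ A_{\kappa}(F;U)\leq A_{\kappa}(H_{\alpha};U), $$
with equality only when $f=0$.
\end{prop}

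The plan is to parametrise each slice $z={\rm constant}$ by its Riemann map. In that parametrisation the weight $\cos\kappa\theta$ combines with the Jacobian to give a positive harmonic function.

It is convenient to make the slices periodic. Choose $R$ so that $U$ lies in the interior of $Q_{R}$, and replace $f$ by its extension from $|u|\leq R^{2}$ with period $2R^{2}$ in $u$. The slices
$$ \Omega_{z}=\{w:v>F(z,u)\} $$
are then invariant under translation by $Te^{i\alpha}$, where $T=2R^{2}\sec\alpha$. The function $\exp(2\pi ie^{-i\alpha}w/T)$ identifies the quotient of $\Omega_{z}$ with a smooth Jordan domain, punctured at $0$. Take the Riemann map from the disc to this Jordan domain which fixes $0$ and has positive derivative there. By the classical regularity theory for the Dirichlet problem on a smooth family of domains, this map is a diffeomorphism up to the boundary and depends smoothly on $z$.

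Lifting, we get conformal maps $\zeta\mapsto\phi(z,\zeta)$ from the half-plane $\{\zeta=x+iy:y\geq 0\}$ onto $\overline{\Omega}_{z}$, of the form
$$ \phi(z,\zeta)=e^{i\alpha}\big(\zeta+ic(z)+O(q)\big)\ ,\qquad q=e^{2\pi i\zeta/T}. $$
Here $c$ is real and the remainder is a holomorphic function of $q$. For $|z|$ close to $R$, or larger, we have $\phi=e^{i\alpha}(\zeta+i|z|^{2})$.

A prime will denote $\partial/\partial\zeta$. The function $\phi'$ is a nowhere-vanishing function of $q$ on the closed disc, so it has a logarithm. We choose this to have imaginary part $\theta$ on the boundary. At $q=0$ the imaginary part lies in $(-\pi/2,\pi/2)$, by the mean value property, and so equals $\alpha$. Now define
$$ E=(\phi')^{\kappa}\ ,\qquad h=\re E\ ,\qquad B_{j}=\frac{1}{\phi'}\,\frac{\partial\phi}{\partial\oz_{j}}. $$
The functions $E$ and $B_{j}$ are holomorphic in $q$, with values $e^{i\kappa\alpha}$ and $i\,\partial c/\partial\oz_{j}$ at $q=0$. On the boundary $h=|\phi'|^{\kappa}\cos\kappa\theta$, which is non-negative by hypothesis. At $q=0$ we have $h=\cos\kappa\alpha>0$. Hence $h>0$ for $y>0$.

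\medskip

We next express $\nu$ in the co-ordinates $(z,x)$ on the hypersurface. Regard $y$ as a function of $(z,w)$ and take $\rho=-y$ as the defining function. Then $\rho_{w}=i/(2\phi')$ and $dV=|\phi'|^{2}\,d\lambda\,dx\,dy$. So (\ref{eq:J}) gives $\nu=|\phi'|^{\kappa}(\det D)^{1/(n+1)}\,d\lambda\,dx$, and therefore
\begin{equation} \cos(\kappa\theta)\ \nu=h\,(\det D)^{1/(n+1)}\,d\lambda\,dx. \label{eq:weighted}\end{equation}
The vector field $\partial_{\oz_{j}}-B_{j}\partial_{x}$ annihilates the functions $z_{l}$ and $w=\phi$, so it is $\oL_{j}$. Thus
$$ [L_{j},\oL_{j}]=-2i\ \im(L_{j}B_{j})\ \partial_{x}. $$
We have $D_{jj}=-\db\rho([L_{j},\oL_{j}])$ and $\db\rho(\partial_{x})=-i/2$, so
\begin{equation} D_{jj}=\im\left(\frac{\partial B_{j}}{\partial z_{j}}-\oB_{j}B_{j}'\right). \label{eq:D}\end{equation}

Write $\langle\ \rangle_{y}$ for the mean over a period in $x$, at height $y$, and $\langle\ \rangle$ for the mean at $y=0$. The mean of a holomorphic function of $q$ is its value at $q=0$. In particular $\langle h\rangle=\cos\kappa\alpha$.

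\begin{lem}
For each $j$ and each $z$,
$$ \langle hD_{jj}\rangle=\frac{\cos\kappa\alpha}{2}\,\frac{\partial^{2}c}{\partial z_{j}\partial\oz_{j}}+\frac{1}{2}\,\im\frac{\partial}{\partial z_{j}}\langle B_{j}\oE\rangle-(2-\kappa)\int_{0}^{\infty}\langle h|B_{j}'|^{2}\rangle_{y}\,dy. $$
\end{lem}

We drop the index $j$ and write derivatives in $z_{j}$ and $\oz_{j}$ as subscripts. Begin with the first term of (\ref{eq:D}). We have
$$ h\,\im B_{z}=\tfrac{1}{2}\im(B_{z}E)+\tfrac{1}{2}\im(B_{z}\oE). $$
The function $B_{z}E$ is holomorphic in $q$, so $\im\langle B_{z}E\rangle=c_{z\oz}\cos\kappa\alpha$. By the product rule,
$$ \im\langle B_{z}\oE\rangle=\im\langle B\oE\rangle_{z}+\im\langle\oB E_{\oz}\rangle. $$
Differentiating $\phi_{\oz}=B\phi'$ in $\zeta$ gives $\phi'_{\oz}=B'\phi'+B\phi''$, and so
$$ E_{\oz}=\kappa EB'+BE'. $$
Introduce the quantity
$$ N=\langle h\,\im(\oB B')\rangle-\tfrac{1}{2}\langle|B|^{2}\,\im E'\rangle. $$
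Since $\re(\oB B')=\frac{1}{2}\partial_{x}|B|^{2}$, an integration by parts in $x$ shows that $\im\langle E\oB B'\rangle=N$. Hence
\begin{align*}
\tfrac{1}{2}\im\langle\oB E_{\oz}\rangle-\langle h\,\im(\oB B')\rangle&=\tfrac{\kappa}{2}N+\tfrac{1}{2}\langle|B|^{2}\,\im E'\rangle-\langle h\,\im(\oB B')\rangle\\
&=\left(\tfrac{\kappa}{2}-1\right)N.
\end{align*}
Combining these formulae with (\ref{eq:D}), we get
$$ \langle hD_{jj}\rangle=\tfrac{1}{2}c_{z\oz}\cos\kappa\alpha+\tfrac{1}{2}\im\langle B\oE\rangle_{z}-\left(1-\tfrac{\kappa}{2}\right)N. $$

It remains to identify $N$. The Cauchy-Riemann equations give $\im E'=-\partial_{y}h$ and $\im(\oB B')=-\frac{1}{2}\partial_{y}|B|^{2}$. So $N$ is the value at $y=0$ of
$$ N(y)=\tfrac{1}{2}\big\langle\,|B|^{2}\,\partial_{y}h-h\,\partial_{y}|B|^{2}\,\big\rangle_{y}, $$
which tends to zero as $y\rightarrow\infty$. Let $\Delta=\partial_{x}^{2}+\partial_{y}^{2}$. Then $\Delta h=0$ and $\Delta|B|^{2}=4|B'|^{2}$, so
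$$ \frac{dN}{dy}=\tfrac{1}{2}\big\langle\,|B|^{2}\Delta h-h\,\Delta|B|^{2}\,\big\rangle_{y}=-2\langle h|B'|^{2}\rangle_{y}. $$
Thus $N=2\int_{0}^{\infty}\langle h|B'|^{2}\rangle_{y}\,dy$, and the Lemma follows.

\medskip

We can now prove Proposition 1. Sum the identity of Lemma 3 over $j$ and integrate over the ball $Z=\{|z|\leq R\}$. The first two terms on the right are divergences. Near the boundary of $Z$ we have $c=|z|^{2}$ and $\langle B_{j}\oE\rangle=iz_{j}e^{-i\kappa\alpha}$, so each of these terms contributes $\frac{1}{2}m|Z|\cos\kappa\alpha$. The last term is non-positive, because $\kappa<2$ and $h\geq 0$. Therefore
\begin{equation} \int_{Z}\langle h\ {\rm Tr}\,D\rangle\,d\lambda\leq m|Z|\cos\kappa\alpha. \label{eq:trace}\end{equation}
Apply the arithmetic-geometric mean inequality to the $m$ eigenvalues of $D$ together with two copies of $1$. Since $m+2=n+1$ this gives
$$ (\det D)^{1/(n+1)}\leq\frac{{\rm Tr}\,D+2}{n+1}. $$
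From (\ref{eq:weighted}) and (\ref{eq:trace}) we conclude that
$$ A_{\kappa}(F;Q_{R})\leq\frac{T}{n+1}\int_{Z}\big(\langle h\ {\rm Tr}\,D\rangle+2\langle h\rangle\big)\,d\lambda\leq T|Z|\cos\kappa\alpha=A_{\kappa}(H_{\alpha};Q_{R}). $$
As $f$ vanishes near $Q_{R}\setminus U$, this is the stated inequality.

Suppose that equality holds. Then each $B_{j}$ is independent of $\zeta$, so $B_{j}=ic_{\oz_{j}}$ and ${\rm Tr}\,D=\sum c_{z_{j}\oz_{j}}$. Also ${\rm Tr}\,D=m$ at boundary points where $h>0$, and every slice has such points. So $c-|z|^{2}$ is harmonic with compact support, and vanishes. It follows that $\phi(z,w-i|z|^{2})$ is holomorphic in $(z,w)$ on the connected domain $v>|z|^{2}$. It equals $e^{i\alpha}w$ for large $|z|$, hence everywhere, and so $f=0$.

\bigskip

\noindent{\bf Remark}

\smallskip

With the exponent $\kappa$ replaced by $0$, Lemma 3 is a form of Yamaguchi's variation formula for the Robin constant of a family of plane domains (see \cite{kn:MY}). The new point is that the Dirichlet term keeps its sign after the weight $\re(\phi')^{\kappa}$ is inserted. The choice of this weight comes from the classical proof of Zygmund's theorem on the exponential integrability of the conjugate of a bounded function \cite[Chapter VII]{kn:Z}, where a secant also appears as the constant.

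\section{Holomorphic deformations}

We now show that the exponent in Proposition 1 cannot be lowered, even for small perturbations.

\begin{lem}
Let $0\leq k<\kappa$ and $\delta>0$. There is a function $f$, supported in some $Q_{R}$, such that $H_{0}+f$ is pseudoconvex, satisfies $|\theta|\leq\delta$, and has
$$ \int_{Q_{R}}e^{ik\theta}\,\nu=|Q_{R}|+\beta $$
for a real number $\beta>0$.
\end{lem}

Let $g(w)=i(1-iw)^{-n}$. For a small fixed $t>0$, apply the map $(z,w)\mapsto(z,w+tg(w))$ to the Heisenberg hypersurface, parametrised by $w=x+i|z|^{2}$. Since $|g'|\leq n$ on the upper half-plane, the image is the graph of a pseudoconvex function $H_{0}+f_{t}$. Put
$$ \omega=1+tg'(x+i|z|^{2}). $$
On this graph $\theta=\arg\omega$ and, by (\ref{eq:trans}), $\nu=|\omega|^{\kappa}\,d\lambda\,dx$. We take $t$ so small that $|\theta|\leq\min(\delta,\Theta_{n})$.

The function $\omega-1$ is $O((1+|z|^{2}+|x|)^{-n-1})$, so it is integrable over $\bC^{m}\times\bR$. For each $z$, Cauchy's theorem in the upper half-plane gives $\int(\omega^{\kappa}-1)\,dx=0$. Taking real parts, we find that
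\begin{equation} \beta_{0}=\int\big(|\omega|^{\kappa}\cos k\theta-1\big)\,d\lambda\,dx=\int|\omega|^{\kappa}(\cos k\theta-\cos\kappa\theta)\,d\lambda\,dx>0. \label{eq:gain}\end{equation}

Now we cut off. Let $\chi$ be a function of $|z|$ and $|u|$ which is supported in the interior of $Q$ and equal to $1$ near $Q_{1/2}$. Set
$$ f=\chi(z/R,u/R^{2})\ f_{t}. $$
The dilation $(z,w)\mapsto(z/R,w/R^{2})$ multiplies $\nu$ by $R^{-2n}$ and replaces $g$ by
$$ R^{-2}g(R^{2}w)=iR^{-2n-2}(R^{-2}-iw)^{-n}. $$
So, after this dilation, both $f_{t}$ and $f$ are $O(R^{-2n-2})$ in $C^{2}$ on $Q\setminus Q_{1/2}$. Hence, for large $R$, the function $H_{0}+f$ is pseudoconvex with $|\theta|\leq\delta$, and
$$ A_{k}(H_{0}+f;Q_{R})=A_{k}(H_{0}+f_{t};Q_{R})+O(R^{-2}). $$
In the co-ordinates $(z,x)$ the set $Q_{R}$ is given by $|z|\leq R$ and $|x|\leq R^{2}+O(R^{-2n})$. Its measure with respect to $d\lambda\,dx$ is therefore $|Q_{R}|+O(R^{-2})$. By (\ref{eq:gain}), $A_{k}(H_{0}+f;Q_{R})-|Q_{R}|$ tends to $\beta_{0}$, so it is positive for large $R$.

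Finally, $g(-\overline{w})=-\overline{g(w)}$, so the graph of $H_{0}+f$ is invariant under $(z,w)\mapsto(\oz,-\overline{w})$. This map preserves $\nu$ and reverses the sign of $\theta$. Thus the integral of $\sin(k\theta)\,\nu$ is zero, which completes the proof.

\bigskip

\noindent{\bf Remark}

\smallskip

For $n=2$ and $k=0$ this construction increases $A$, and $f_{z\oz}$ can be made uniformly small. This contradicts the conditional maximality statement in the arXiv version of \cite[Section 3]{kn:BH}, and also the negativity of the second variation stated there. The discrepancy is in an integration by parts. For $\rho=F-v$ we have
$$ J=(1+F_{u}^{2})F_{z\oz}-2\,\re\big((F_{u}+i)F_{\oz}F_{zu}\big)+|F_{z}|^{2}F_{uu}. $$
When $F=|z|^{2}+f$ with $f$ of compact support, each of the last two terms has the same integral as $F_{u}^{2}F_{z\oz}$. So
$$ \int(J-1)=\int(3f_{z\oz}+3)f_{u}^{2}, $$
whereas the formula used there has $3f_{z\oz}-1$ in place of $3f_{z\oz}+3$. The positive directions in Lemma 4 correspond to those found for the sphere in \cite{kn:BH} and \cite{kn:DL}.

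\bigskip

Since $\beta$ is real, the deformation of Lemma 4 still increases $A_{k}$ after it has been rotated. We can therefore use it at any point where a constraint on $\theta$ leaves some room.

\begin{prop}
Let $0<\Theta<\Theta_{n}$ and $\epsilon>0$. Let $F$ be pseudoconvex near the closure of a bounded open set $U$, with $|\theta|\leq\Theta$. Let ${\cal C}$ be the set of pseudoconvex functions $F+f$ with $|\theta|\leq\Theta$, where $f$ has compact support in $U$ and $|f|<\epsilon$. Then
$$ \sup_{G\in{\cal C}}A(G;U)\geq\frac{A_{\kappa}(F;U)}{\cos\kappa\Theta}. $$
\end{prop}

Fix $0<k<\kappa$ and $0<\delta<\Theta/2$, and take the hypersurface given by Lemma 4. After a dilation, which multiplies $\beta$ by a positive constant, we may suppose that it agrees with the Heisenberg hypersurface outside the set $\{|z|<1/2,\ |w|<1/2\}$. For $|\alpha|\leq\Theta-2\delta$, rotate it by $w\mapsto e^{i\alpha}w$. This preserves $\nu$ and adds $\alpha$ to the inclination of each slice. The result is the graph of a function $H_{\alpha}+f_{\alpha}$, where $f_{\alpha}$ is supported in the interior of $Q$ and depends smoothly on $\alpha$. We have
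$$ A_{k}(H_{\alpha}+f_{\alpha};Q)-A_{k}(H_{\alpha};Q)=\beta\cos k\alpha\geq\beta\cos\kappa\Theta>0. $$
By continuity and compactness there are $b,\eta_{0}>0$, independent of $\alpha$, with the following property. If $\Vert H-H_{\alpha}\Vert_{C^{2}(Q)}<\eta_{0}$, then $H+f_{\alpha}$ is pseudoconvex on $Q$, has $|\theta|\leq|\alpha|+2\delta\leq\Theta$, and satisfies
\begin{equation} A_{k}(H+f_{\alpha};Q)\geq A_{k}(H;Q)+b\,A(H;Q). \label{eq:local}\end{equation}
This inequality is preserved by the maps (\ref{eq:Gamma}), since they multiply all three terms by the same constant.

Let $\Sigma$ be the supremum of $A_{k}(\,\cdot\,;U)$ over ${\cal C}$. If $\Sigma$ is infinite there is nothing to prove, because $A\geq A_{k}$. Otherwise, given $\eta>0$, choose $G\in{\cal C}$ with $A_{k}(G;U)>\Sigma-\eta$. Let $V\subset U$ be the open set on which the angle of $G$ satisfies $|\theta|<\Theta-2\delta$. We claim that
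\begin{equation} A(G;V)\leq 2\eta/b. \label{eq:small}\end{equation}
By Lemma 2 there are finitely many disjoint boxes $Q(p_{i},r_{i})$ of $G$ in $V$ which carry at least half of $A(G;V)$. We can take the $r_{i}$ as small as we please. By Lemma 1 we may then suppose that each $G^{\Gamma_{p_{i},r_{i}}}$ is within $\eta_{0}$ of $H_{\theta(p_{i})}$. Add to $G$ the functions
$$ r_{i}^{2}\ f_{\theta(p_{i})}\circ\gamma_{p_{i},r_{i}}^{-1}, $$
which have disjoint supports. For small $r_{i}$ the result lies in ${\cal C}$. By (\ref{eq:local}), $A_{k}$ has increased by at least $\frac{1}{2}bA(G;V)$. The increase cannot exceed $\eta$, which proves (\ref{eq:small}).

On $U\setminus V$ we have $\cos k\theta\leq\cos k(\Theta-2\delta)$. Also $\Sigma\geq A_{k}(F;U)\geq A_{\kappa}(F;U)$. Hence
$$ A_{\kappa}(F;U)-\eta\leq A_{k}(G;U)\leq\frac{2\eta}{b}+\cos\big(k(\Theta-2\delta)\big)\,A(G;U). $$
The Proposition follows on letting first $\eta\rightarrow 0$, and then $\delta\rightarrow 0$ and $k\rightarrow\kappa$.

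\medskip

We arrive at the main result.

\begin{prop}
Let $U\subset\bC^{n-1}\times\bR$ be a non-empty bounded open set, and let $0<\Theta<\pi/2$. Consider all $f$ with compact support in $U$ such that $|z|^{2}+f$ is pseudoconvex and $|f_{u}|\leq\tan\Theta$. Then
$$ \sup_{f}A(|z|^{2}+f;U)=\left\{\begin{array}{ll}|U|/\cos\kappa\Theta&\mbox{ if }\ \Theta<\Theta_{n},\\[1mm] \infty&\mbox{ if }\ \Theta\geq\Theta_{n}.\end{array}\right. $$
The supremum is not attained. It is unchanged if we also require $|f|<\epsilon$, for any $\epsilon>0$.
\end{prop}

For $\Theta<\Theta_{n}$, Proposition 1 gives
$$ \cos(\kappa\Theta)\ A(H_{0}+f;U)\leq A_{\kappa}(H_{0}+f;U)\leq|U|. $$
The second inequality is strict unless $f=0$, and in that case the first is strict. The matching lower bound is Proposition 2 with $F=H_{0}$. The supremum increases with $\Theta$, so letting $\Theta$ tend to $\Theta_{n}$ gives the remaining case.

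\medskip

This also answers the question about more general perturbations. Near any of its points, a pseudoconvex hypersurface is a graph with $\theta$ small, after a unitary change of co-ordinates. Apply Proposition 2 with $\Theta$ close to $\Theta_{n}$. We see that {\it every} pseudoconvex hypersurface has uniformly small perturbations, supported near a given point, with arbitrarily large measure.

\section{Semicontinuity}

Proposition 3 shows that Fefferman's measure, unlike affine area, is not upper semicontinuous under uniform convergence. The weighted measure is. We deduce this from Proposition 1 by the rescaling method which is standard for quasiconvex integrals (see, for example, \cite{kn:FM}). First we recall how to round off the intersection of two pseudoconvex domains.

\begin{lem}
Let $F_{1},F_{2}$ be pseudoconvex near a compact set $K$. For all small $\tau>0$ there is a function $G$, pseudoconvex near $K$, which equals $\max(F_{1},F_{2})$ where $|F_{1}-F_{2}|\geq\tau$. At each point $dG$ is a convex combination of $dF_{1}$ and $dF_{2}$.
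\end{lem}

Choose a smooth convex function $\mu$ with $\mu(s)=\max(s,0)$ for $|s|\geq 1$ and $\mu''>0$ on $(-1,1)$. Put
$$ G=F_{2}+\tau\mu\big((F_{1}-F_{2})/\tau\big). $$
Only the pseudoconvexity needs proof. With $\rho=G-v$ and $\rho_{i}=F_{i}-v$, we have $\partial\rho=\mu'\partial\rho_{1}+(1-\mu')\partial\rho_{2}$ and
$$ \partial\db\rho(L,\oL)=\mu'\,\partial\db\rho_{1}(L,\oL)+(1-\mu')\,\partial\db\rho_{2}(L,\oL)+\tau^{-1}\mu''\,|L(\rho_{1}-\rho_{2})|^{2}. $$
Suppose that, for a sequence $\tau\rightarrow 0$, this is non-positive at some point of $K$, for a unit vector $L$ with $L\rho=0$. Pass to a subsequence along which the points, the vectors and the values of $\mu'$ converge. If $\mu'$ tends to $1$ or to $0$, the limit contradicts the pseudoconvexity of $F_{1}$ or of $F_{2}$. Otherwise $\tau^{-1}\mu''\rightarrow\infty$. The limiting vector then annihilates $\rho_{1}-\rho_{2}$, and hence both $\rho_{1}$ and $\rho_{2}$. This again is a contradiction.

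\begin{prop}
Let $F_{j}$ and $F$ be pseudoconvex on an open set $U$, with $F_{j}\rightarrow F$ locally uniformly. Suppose that $|\theta|\leq\Theta_{n}$ for each $F_{j}$, and that $|\theta|<\Theta_{n}$ for $F$. Then for every compact set $K\subset U$
$$ \limsup_{j\rightarrow\infty}A_{\kappa}(F_{j};K)\leq A_{\kappa}(F;K). $$
\end{prop}

Write $\sigma_{j}$ and $\sigma$ for the non-negative measures $\cos(\kappa\theta)\,\nu$ of $F_{j}$ and $F$. Fix an open set $U'\supset K$ with compact closure in $U$. On this closure the angle of $F$ satisfies $|\theta|\leq\Theta'$, for some $\Theta'<\Theta_{n}$. Fix $R>1$ and a function $\chi$ which is supported in the interior of $Q_{R}$ and equal to $1$ on an open neighbourhood $W$ of $Q$. Choose $\epsilon>0$ so small that, for all $|\alpha|\leq\Theta'$, the function
$$ G_{\alpha}=H_{\alpha}+\epsilon(1-2\chi) $$
is pseudoconvex with $|\theta|\leq\Theta_{n}$.

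Let $p\in U'$ and $\alpha=\theta(p)$, and let $\Gamma=\Gamma_{p,r}$ be the map associated to $F$ by Lemma 1. There is an $r_{0}>0$, independent of $p$, such that for $r<r_{0}$
$$ |F^{\Gamma}-H_{\alpha}|<\epsilon/4\ \mbox{ on }Q_{R}\ ,\qquad A_{\kappa}(H_{\alpha};Q)\leq R\,A_{\kappa}(F^{\Gamma};Q). $$
Fix such an $r$. For large $j$ we have $|F_{j}^{\Gamma}-H_{\alpha}|<\epsilon/2$ on $Q_{R}$. Apply Lemma 5 to $F_{j}^{\Gamma}$ and $G_{\alpha}$, with $\tau<\epsilon/2$. We get a pseudoconvex function with $|\theta|\leq\Theta_{n}$, which equals $F_{j}^{\Gamma}$ on $W$ and equals $H_{\alpha}+\epsilon$ near the boundary of $Q_{R}$. After subtracting $\epsilon$ it extends to a function to which Proposition 1 applies. The weight is non-negative, so
$$ A_{\kappa}(F_{j}^{\Gamma};W)\leq A_{\kappa}(H_{\alpha};Q_{R})=R^{2n}A_{\kappa}(H_{\alpha};Q)\leq R^{2n+1}A_{\kappa}(F^{\Gamma};Q). $$
In the original co-ordinates this says that, for large $j$,
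\begin{equation} \sigma_{j}\big(\gamma_{p,r}(W)\big)\leq R^{2n+1}\,\sigma(Q(p,r)). \label{eq:boxes}\end{equation}

In particular the $\sigma_{j}$ have locally bounded mass on $U'$. Let $\sigma_{\infty}$ be any subsequential weak limit. The set $\gamma_{p,r}(W)$ is open and contains $Q(p,r)$, so (\ref{eq:boxes}) gives
$$ \sigma_{\infty}(Q(p,r))\leq R^{2n+1}\sigma(Q(p,r)) $$
for all boxes in $U'$ with $r<r_{0}$. By the second item of Lemma 2, $\sigma_{\infty}$ is absolutely continuous. By the first, $\sigma_{\infty}(V)\leq R^{2n+1}\sigma(V)$ for every open $V\subset U'$. Letting $R\rightarrow 1$ we get $\sigma_{\infty}\leq\sigma$. Since $\limsup\sigma_{j}(K)\leq\sigma_{\infty}(K)$ along the subsequence, the Proposition follows.

\medskip

We note two consequences. First, suppose that compact pseudoconvex hypersurfaces $M_{j}$ converge in $C^{1}$, with their co-orientations, to a pseudoconvex hypersurface $M$. Locally they are graphs with small angles, and the weights $\cos\kappa\theta$ converge uniformly to a positive function. So every weak limit of the measures $\nu_{M_{j}}$ is at most $\nu_{M}$, and
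$$ \limsup_{j\rightarrow\infty}\int_{M_{j}}\nu\leq\int_{M}\nu. $$

Second, Propositions 2 and 4 extend the formula of Proposition 3 to a general graph. Let $F$ be pseudoconvex near the closure of a bounded open set $U$, with $|\theta|\leq\Theta$, where $0<\Theta<\Theta_{n}$. Consider sequences of pseudoconvex perturbations $F_{j}$ of $F$, compactly supported in $U$, which satisfy $|\theta|\leq\Theta$ and converge uniformly to $F$. The largest possible value of $\limsup A(F_{j};U)$ is
$$ \int_{U}\frac{\cos\kappa\theta}{\cos\kappa\Theta}\ \nu, $$
where $\theta$ and $\nu$ are those of $F$.

\end{document}
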